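\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}

\begin{document}

\title[Stein cobordisms to lens spaces]{Stein cobordisms to lens spaces and adjacencies of cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deformation of a surface singularity produces a Liouville cobordism from the links of the singular points of a nearby fibre to the link of the original singularity. We prove the converse for cyclic quotient singularities: up to diffeomorphism, every Liouville cobordism from a union of singularity links to a lens space with its canonical contact structure comes from a deformation. Moreover, for an arbitrary tight lens space, we determine which unions of singularity links admit a Stein, or equivalently a Liouville, cobordism to it. The answer is given in terms of weighted dissections of a convex polygon. In particular, this solves the existence problem for Stein cobordisms between tight lens spaces, studied by Etnyre and Roy, whenever the negative end is universally tight.
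\end{abstract}

\maketitle

\section{Introduction}

Let $p>q\geq 1$ be coprime integers, and let $\XX_{p,q}$ denote the cyclic quotient singularity whose oriented link is the lens space $L(p,q)$. Like every singularity link, $L(p,q)$ carries a canonical contact structure $\xi_{can}$, which is its only universally tight contact structure up to contactomorphism. The fillings of lens spaces are well understood. Lisca \cite{l} listed the diffeomorphism types of the minimal symplectic fillings of $(L(p,q),\xi_{can})$, and N\'emethi and Popescu-Pampu \cite{npp} matched this list with the Milnor fibres of $\XX_{p,q}$. The remaining tight contact structures were treated by Etnyre and Roy \cite{er} and by Christian and Li \cite{cl}.

Much less is known about cobordisms. Plamenevskaya \cite{pl} found obstructions to Legendrian surgeries between tight lens spaces. Etnyre and Roy \cite{er} took up the problem of deciding when there is a Stein cobordism from one tight lens space to another. They gave four constructions, and showed that the length of the continued fraction of $p/q$ cannot decrease along such a cobordism. The analogous problem for singularity links was raised by Karakurt and \"Ozt\"urk \cite{ko}; see also \cite[Section 5.1]{a} for simple singularities and \cite{bp} for recent constructions. For singularity links there is an algebraic source of examples. Given a one-parameter deformation of a singularity, intersect a nearby fibre with the Milnor ball and delete small balls around its singular points. We call the result the \emph{Milnor cobordism} of the deformation. One would like to know whether symplectic topology provides any other examples.

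Here we answer both questions when the positive end is a lens space and the negative end consists of singularity links. Our starting point is an observation of Bhupal and Ozbagci \cite{bo2}, which builds on \cite{bo1}. Following Stevens \cite{s}, they index Lisca's fillings by triangulations of a convex polygon. They show that a diagonal flip acts as a lantern substitution in the monodromy of a planar open book, and that a subpolygon accounts for a subsurface of the page. They use this to describe rational blowdowns. We leave certain subpolygons untriangulated, and let each of them carry a singularity.

Write $\frac{p}{p-q}=[b_1,\ldots,b_k]$ as a Hirzebruch-Jung continued fraction with all $b_i\geq 2$. We call $\bb=(b_1,\ldots,b_k)$ the \emph{dual tuple} of $\XX_{p,q}$. The isomorphism class of the singularity determines it up to reversal. Let $\mathcal{P}_{k+1}$ be a convex polygon with vertices $V_\star=V_0,V_1,\ldots,V_k$ in counterclockwise order. Every tight contact structure on $L(p,q)$ has the form $\xi_\eps$ for a sequence of signs $\eps=(\eps_2,\ldots,\eps_k)$, and the constant sequences give $\xi_{can}$ (see Section~\ref{sec: basic}).

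\begin{Def}\label{def: dissection}
A \emph{weighted dissection} of $\mathcal{P}_{k+1}$ consists of the following data.
\begin{enumerate}
\item A subdivision of $\mathcal{P}_{k+1}$ by non-crossing diagonals into cells of two kinds. An \emph{ordinary cell} is a triangle, and it gives weight $1$ to each of its vertices other than $V_\star$. A \emph{singular cell} has $V_\star$ as a vertex, and it gives an integer weight $\geq 2$ to each of its other vertices. There are no cells if $k=1$.
\item Finitely many \emph{pegs}. A peg sits at one of $V_1,\ldots,V_k$ and gives it a positive integer weight. Several pegs may sit at the same vertex.
\end{enumerate}
The dissection has \emph{total weight} $\bb$ if the weights given to $V_i$ add up to $b_i$ for every $i$. It has one \emph{singularity} for each singular cell, whose dual tuple is the sequence of weights of that cell, and one for each peg of weight $c\geq 2$, whose dual tuple is $(c)$. It is \emph{compatible with} $\eps$ if $\eps_{i+1}=\cdots=\eps_j$ whenever $1\leq i<j$ and some cell contains $V_\star$, $V_i$ and $V_j$.
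\end{Def}

An example is depicted in Figure~\ref{fig: hexagon}. Throughout the paper, cobordisms are compact and connected, smooth points do not count as singularities, and links carry their canonical contact structures.

\begin{Thm}\label{thm: main}
Let $\xi_\eps$ be a tight contact structure on $L(p,q)$, and let $Y$ be the disjoint union of the links of normal surface singularities $\XX_1,\ldots,\XX_s$, where $s\geq 1$. Then the following are equivalent:
\begin{enumerate}
\item there is a Liouville cobordism from $Y$ to $(L(p,q),\xi_\eps)$,
\item there is a Stein cobordism from $Y$ to $(L(p,q),\xi_\eps)$,
\item $\XX_1,\ldots,\XX_s$ are the singularities of a weighted dissection of $\mathcal{P}_{k+1}$ which has total weight $\bb$ and is compatible with $\eps$.
\end{enumerate}
In particular, (1) forces every $\XX_j$ to be a cyclic quotient singularity.
\end{Thm}

For the canonical contact structure, we also identify the cobordisms themselves.

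\begin{Thm}\label{thm: milnor}
Let $Y$ be as in Theorem~\ref{thm: main}, and let $X$ be a Liouville cobordism from $Y$ to $(L(p,q),\xi_{can})$. Then there is a one-parameter deformation of $\XX_{p,q}$ whose nearby fibres have exactly the singularities $\XX_1,\ldots,\XX_s$, and whose Milnor cobordism is orientation-preserving diffeomorphic to $X$.
\end{Thm}

For two lens spaces the criterion takes a simple form. A \emph{blowup} of a tuple inserts an entry $1$, in the interior or at either end, and adds $1$ to each neighbouring entry.

\begin{Cor}\label{cor: lens}
Let $\bb'$ be the dual tuple of $\XX_{p',q'}$. Then the following are equivalent:
\begin{enumerate}
\item there is a Stein cobordism from $(L(p',q'),\xi_{can})$ to $(L(p,q),\xi_{can})$,
\item $\XX_{p,q}$ has a one-parameter deformation whose nearby fibres have $\XX_{p',q'}$ as their only singularity,
\item either $q'\neq p'-1$, and some $k$-tuple $\mathbf{n}\leq\bb$ is obtained from $\bb'$ or its reverse by blowups; or $q'=p'-1$, and some $k$-tuple $\mathbf{n}\leq \bb$ obtained from $(0)$ by blowups satisfies $b_i-n_i\geq p'$ for some $i$.
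\end{enumerate}
\end{Cor}

\begin{Rem}
The last sentence of Theorem~\ref{thm: main} is a symplectic version of the theorem of Koll\'ar and Shepherd-Barron \cite{ksb} that cyclic quotient singularities deform only to cyclic quotient singularities. The deformations of $\XX_{p,q}$, and the singularities in their fibres, have been studied in \cite{r,c,s,i}, and we claim nothing new about them. What is new is that the existence of a Liouville cobordism already imposes the algebraic answer.
\end{Rem}

\begin{Rem}
We do not treat virtually overtwisted contact structures on the \emph{negative} end, so that part of the problem of Etnyre and Roy remains open. Example C in Section~\ref{sec: examples} shows that the answer there is different.
\end{Rem}

Besides \cite{bo2}, our proofs borrow from the following sources. The obstruction rests on Wendl's theorem \cite{w} and on the homological study of curves in planar fillings by Ghiggini, Golla and Plamenevskaya \cite{ggp}. Proposition~\ref{prop: triang} is a signed version of the correspondence between incidence matrices and triangulations of de Jong and van Straten \cite{dv}. Theorem~\ref{thm: milnor} uses Lisca's compactification \cite{l} and Pinkham's construction of deformations \cite{p2}.

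\section{Continued fractions and planar open books}\label{sec: basic}

Let $\frac pq=[a_1,\ldots,a_r]$ with all $a_j\geq 2$. Set $\mathbf{u}_1=(0)$, and $\mathbf{u}_k=(1,2,\ldots,2,1)\in\Z^k$ for $k\geq 2$. Put $\mathbf{m}=\bb-\mathbf{u}_k$, and define
$$v_0=1,\qquad v_j=v_{j-1}+a_j-2\quad (1\leq j\leq r).$$
Riemenschneider's point diagram \cite{r} says that
\begin{equation}\label{eq: point}
k=v_r\qquad\text{and}\qquad m_i=\#\{\,0\leq j\leq r \mid v_j=i\,\}.
\end{equation}

Let $K_0\subset S^3$ be the Legendrian unknot with $tb=-1$. For $1\leq j\leq r$, let $K_j$ be a Legendrian push-off of $K_{j-1}$, stabilized $a_j-2$ times. There are $k-1$ stabilizations in all, and we denote their signs, in order, by $\eps_2,\ldots,\eps_k$. Legendrian surgery on $K_1\cup\cdots\cup K_r$ gives a contact structure $\xi_\eps$ on $L(p,q)$. By the classification of Giroux \cite{g} and Honda \cite{h}, every tight contact structure arises in this way, and $\xi_\eps$ is universally tight exactly when $\eps$ is constant.

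We recall the planar open book which Sch\"onenberger \cite{sc} associates with this diagram. The page $P$ is the annulus $S^1\times[-1,1]$ with $k-1$ small holes, labelled $2,\ldots,k$. The holes lie over disjoint arcs of $S^1$, and the hole $i$ lies at height $\eps_i/2$. Let $\alpha_i$ be a curve parallel to the boundary of the hole $i$. Let $\g_1=S^1\times\{0\}$, and obtain $\g_i$ from $\g_{i-1}$ by pushing a finger vertically across the hole $i$. Denoting a right-handed Dehn twist by $D(\cdot)$, we set
\begin{equation}\label{eq: mono}
\phi=D(\alpha_2)\cdots D(\alpha_k)\,D(\g_1)^{m_1}\cdots D(\g_k)^{m_k}.
\end{equation}
Then $(P,\phi)$ supports $\xi_\eps$. Indeed, the twists along the $\alpha_i$ and one twist along $\g_1$ give a stabilization of the annular open book of $S^3$, and the curves $\g_{v_1},\ldots,\g_{v_r}$, placed on successive pages, realize $K_1,\ldots,K_r$.

Embed $P$ in the plane with outer boundary $S^1\times\{1\}$, and orient all simple closed curves counterclockwise. The inner boundary components form a basis of $H_1(P)$, and the class of a curve is the sum of the components that it encloses. A curve is \emph{essential} if this class is nonzero. An essential curve is \emph{long} if it encloses $S^1\times\{-1\}$, and \emph{short} otherwise. We use two further bases of $H_1(P)$, namely
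$$x_i=[\g_i]\qquad\text{and}\qquad y_i=x_i-x_{i-1}\qquad(1\leq i\leq k),$$
where $x_0=0$. Since $[\alpha_i]=\eps_iy_i$, the class of an essential curve has the form
\begin{equation}\label{eq: classes}
y_1+\sum_{i\in A}y_i\quad\text{if it is long},\qquad\qquad \sum_{i\in A}\eps_iy_i\quad\text{if it is short},
\end{equation}
for some $A\subset\{2,\ldots,k\}$. For a long curve, $A$ consists of the positive holes that it encloses and the negative holes that it does not enclose.

\section{Weighted dissections and lantern substitutions}\label{sec: lantern}

Our goal in this section is to turn a weighted dissection into a Stein cobordism.

Suppose that $1\leq i<j\leq k$ and $\eps_{i+1}=\cdots=\eps_j$. Then $\g_i,\ldots,\g_j$ can be made disjoint. The subsurface $P_{i,j}$ between $\g_i$ and $\g_j$ can be drawn as a disk with a row of holes: first the hole bounded by $\g_i$, and then the holes $i+1,\ldots,j$. In this picture $\g_t$ is the convex curve around all holes up to the hole $t$. For $i\leq t<t'\leq j$, let $\delta_{t+1,t'}$ be the convex curve around the holes $t+1,\ldots,t'$. Thus $\delta_{t,t}=\alpha_t$. For $i<t<j$, the lantern relation reads
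\begin{equation}\label{eq: lantern}
D(\g_i)D(\delta_{i+1,t})D(\delta_{t+1,j})D(\g_j)=D(\delta_{i+1,j})D(\beta_{i,t,j})D(\g_t)
\end{equation}
for an essential curve $\beta_{i,t,j}\subset P_{i,j}$. This is the substitution which \cite[Section 6]{bo2} attaches to the diagonal flip in the quadrilateral $V_\star V_iV_tV_j$. For the triangle $\tau=V_iV_tV_j$ we set
$$T_\tau=D(\g_i)D(\g_j)D(\g_t)^{-1}.$$

\begin{Lem}\label{lem: flips}
Suppose that $\eps_{i+1}=\cdots=\eps_j$, and let $\Delta$ be a triangulation of the polygon $V_iV_{i+1}\cdots V_j$, which is empty if $j=i+1$. Then
$$D(\alpha_{i+1})\cdots D(\alpha_j)\prod_{\tau\in\Delta}T_\tau=D(\delta_{i+1,j})\,B_{i,j},$$
where $B_{i,j}$ is a product of right-handed Dehn twists along essential curves in $P_{i,j}$.
\end{Lem}

\begin{proof}
The case $j=i+1$ is trivial. Otherwise let $\tau=V_iV_tV_j$ be the triangle of $\Delta$ on the side $V_iV_j$. All factors on the left commute, so by induction their product is
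$$D(\delta_{i+1,t})B_{i,t}\,D(\delta_{t+1,j})B_{t,j}\,T_\tau=D(\delta_{i+1,t})D(\delta_{t+1,j})\,T_\tau\, B_{i,t}B_{t,j}.$$
By \eqref{eq: lantern}, we can take $B_{i,j}=D(\beta_{i,t,j})B_{i,t}B_{t,j}$.
\end{proof}

\begin{Prop}\label{prop: stein}
Consider a weighted dissection which has total weight $\bb$, is compatible with $\eps$, and has at least one singularity. Then there is a Stein cobordism from the union of the links of its singularities to $(L(p,q),\xi_\eps)$.
\end{Prop}

\begin{proof}
The diagonals of the dissection through $V_\star$ cut $\mathcal{P}_{k+1}$ into sectors $V_\star V_i\cdots V_j$, and $\eps_{i+1}=\cdots=\eps_j$ in each sector. Let $w_i,\ldots,w_j$ be the total weights given by the cells of one sector, and set
$$\Phi=D(\alpha_{i+1})\cdots D(\alpha_j)\;D(\g_i)^{w_i-1}D(\g_j)^{w_j-1}\prod_{i<t<j}D(\g_t)^{w_t-2}.$$
The twists $D(\alpha_t)$ are central, and the curves $\g_t$ of a given sector are disjoint. So by \eqref{eq: mono}, $\phi$ is the product of these elements, one for each sector and in order, with a factor $D(\g_t)^c$ inserted for each peg of weight $c$ at $V_t$.

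A sector contains a single cell $\Gamma$ through $V_\star$. Let $V_{j_1},\ldots,V_{j_l}$ be the other vertices of $\Gamma$, where $i=j_1<\cdots<j_l=j$. Let $\mathbf{c}$ be its tuple of weights, and put $\mathbf{m}'=\mathbf{c}-\mathbf{u}_l$. The rest of the sector consists of triangulations of the polygons $V_{j_h}\cdots V_{j_{h+1}}$. A vertex which does not belong to $\Gamma$ is the middle vertex of exactly one of these triangles, and a vertex of $\Gamma$ is the middle vertex of none. Comparing the exponents of each $D(\g_t)$, we find that
$$\Phi=D(\alpha_{i+1})\cdots D(\alpha_j)\prod_{\tau\neq\Gamma}T_\tau\prod_{h=1}^lD(\g_{j_h})^{m'_h}.$$
Lemma~\ref{lem: flips} now gives $\Phi=\psi_\Gamma\, B_{j_1,j_2}\cdots B_{j_{l-1},j_l}$, where
$$\psi_\Gamma=\prod_{h=1}^{l-1}D(\delta_{j_h+1,j_{h+1}})\prod_{h=1}^{l}D(\g_{j_h})^{m'_h}.$$
If $\Gamma$ is ordinary, then $\psi_\Gamma$ is a single right-handed twist. If $\Gamma$ is singular, let $P_\Gamma$ be the subsurface bounded by $\g_{j_1}$, $\g_{j_l}$ and the curves $\delta_{j_h+1,j_{h+1}}$. Then $(P_\Gamma,\psi_\Gamma)$ is the open book \eqref{eq: mono} for the tuple $\mathbf{c}$ and constant signs, so it supports the link of the singularity of $\Gamma$. Likewise, for a peg of weight $c\geq 2$ at $V_t$, the annulus around $\g_t$ with monodromy $D(\g_t)^c$ supports the link of the singularity of that peg.

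After conjugating the remaining twists, we have $\phi=\psi_1\cdots\psi_s\,B$. Here $B$ is a product of right-handed twists along essential curves, and $\psi_j$ is supported in a subsurface $P_j$ such that $(P_j,\psi_j)$ supports the $j$th link. The boundary curves of $P_j$ are essential, so $P$ is obtained from $P_j$ by attaching $1$-handles. Hence Weinstein $1$-handles give a Stein cobordism from $(P_j,\psi_j)$ to $(P,\psi_j)$. By a theorem of Baker, Etnyre and Van Horn-Morris \cite{bev} and of Baldwin \cite{b}, there is a Stein cobordism from $(P,\psi)\sqcup(P,\psi')$ to $(P,\psi\psi')$ for any $\psi$ and $\psi'$. Applying it $s-1$ times, we reach $(P,\psi_1\cdots\psi_s)$. Finally, each twist in $B$ is realized by a Weinstein $2$-handle.
\end{proof}

\section{Positive factorizations and triangulations}\label{sec: triang}

Next we show that, on the level of homology, every positive factorization of $\phi$ is governed by a triangulation. The counts that we use are the multiplicities and joint multiplicities of Plamenevskaya and Van Horn-Morris \cite{pv}.

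\begin{Prop}\label{prop: triang}
Suppose that $\phi=D(c_1)\cdots D(c_n)$, where the curves $c_e$ are essential. Then there is a triangulation of $\mathcal{P}_{k+1}$ such that the list $[c_1],\ldots,[c_n]$ consists of
\begin{enumerate}
\item one class $x_i-x_t+x_j$ for each triangle $V_iV_tV_j$ with $1\leq i<t<j$,
\item one class $\eps_j(x_j-x_t)$ for each triangle $V_\star V_tV_j$ with $t<j$, and
\item $b_i-n_i$ copies of $x_i$ for each $i$, where $n_i$ is the number of triangles at $V_i$.
\end{enumerate}
The short curves are exactly those in (2), and $\eps_{t+1}=\cdots=\eps_j$ for each of them.
\end{Prop}

\begin{proof}
Mapping classes of a planar surface act trivially on its first homology. Therefore the variation $a\mapsto\phi(a)-a$, which is a map $H_1(P,\partial P)\to H_1(P)$, is additive under composition. The variation of $D(c)$ is $a\mapsto(a\cdot c)[c]$. It follows that, in the symmetric square of $H_1(P)$,
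\begin{equation}\label{eq: form}
\sum_{e}[c_e]^2=\sum_{i=2}^ky_i^2+\sum_{i=1}^km_i(y_1+\cdots+y_i)^2=\sum_{i=1}^kb_ix_i^2-2\sum_{i=1}^{k-1}x_ix_{i+1}.
\end{equation}
Set $M_j=m_j+\cdots+m_k$. In \eqref{eq: form}, the coefficient of $y_iy_j$ is $2M_j$ for $i<j$, and the coefficient of $y_j^2$ is $M_j+1$ for $j\geq2$.

We first deal with the signs, using \eqref{eq: classes}. For $j\geq 2$, let $I_j$ be the set of long curves whose class involves $y_j$. The coefficient of $y_1y_j$ shows that $|I_j|=M_j$. The coefficient of $y_j^2$ then shows that exactly one short curve encloses the hole $j$. If this curve also encloses a hole $i<j$, the coefficient of $y_iy_j$ gives
$$|I_i\cap I_j|+\eps_i\eps_j=M_j=|I_j|,$$
which forces $\eps_i=\eps_j$. Thus, up to an overall sign for the short curves, each $[c_e]$ equals $\ell_e=\sum_{i\in A_e}y_i$ for a nonempty set $A_e\subset\{1,\ldots,k\}$. The curve $c_e$ is long exactly when $1\in A_e$.

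Now expand $\ell_e$ in the basis $x_1,\ldots,x_k$. The coefficient of $x_t$ is negative exactly when $t+1\in A_e$ and $t\notin A_e$. For each $1\leq t\leq k-1$, this happens for $(M_{t+1}+1)-M_{t+1}=1$ index $e$. So there are $k-1$ negative coefficients in total. A form $\ell_e$ with no negative coefficient is some $x_i$. By \eqref{eq: form}, the sum of the squares of the other forms has a tridiagonal matrix with nonzero entries next to the diagonal. This matrix has rank at least $k-1$, so there are at least $k-1$ such forms. Hence each of them has exactly one negative coefficient, and equals $x_i-x_t+x_j$ for some $0\leq i<t<j\leq k$.

It remains to see that the corresponding triangles $V_iV_tV_j$ triangulate $\mathcal{P}_{k+1}$. Let $\zeta$ be the sum of their oriented boundaries $[i,t]+[t,j]-[i,j]$, viewed as a cycle in the complete graph on $V_0,\ldots,V_k$. For $1\leq i<j$, the coefficient of $[i,j]$ in $\zeta$ is $-\frac12$ times the coefficient of $x_ix_j$ in \eqref{eq: form}. This is $1$ if $j=i+1$, and $0$ otherwise. So $\zeta-\partial\mathcal{P}_{k+1}$ is a cycle supported on the edges through $V_0$. These edges form a tree, and therefore $\zeta=\partial\mathcal{P}_{k+1}$. All the triangles are oriented counterclockwise, so winding numbers show that a generic point of $\mathcal{P}_{k+1}$ lies in exactly one of them. Finally, the count in (3) is read off from the coefficient of $x_i^2$.
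\end{proof}

\section{Exceptional curves and singular cells}\label{sec: cells}

In this section we prove Theorem~\ref{thm: main}. Let $X$ be a Liouville cobordism from $Y$ to $(L(p,q),\xi_\eps)$. Let $N$ be the disjoint union of the minimal resolutions of small Milnor representatives of $\XX_1,\ldots,\XX_s$, and let $C$ be its exceptional set. For the moment, the irreducible components $C_i$ of $C$ may be singular or have positive genus.

There is a K\"ahler form on $N$ which agrees with the Euclidean one near $\partial N$. One obtains it by adding to the Euclidean form a small multiple of a compactly supported curvature form of a relatively ample divisor supported on $C$. This makes $N$ a strong filling of $Y$. After rescaling $N$ and adding a piece of the symplectization to $X$, we get a strong filling
$$(W,\omega)=N\cup_YX$$
of $(L(p,q),\xi_\eps)$. The exactness of $X$ enters only through the following lemma.

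\begin{Lem}\label{lem: area}
There are real numbers $z_i>0$ such that $\omega(A)=-\sum_iz_i\,C_i\cdot A$ for every $A\in H_2(W)$.
\end{Lem}

\begin{proof}
The class $[\omega]$ vanishes on $X$, so it comes from $H^2(W,X;\R)\cong H_2(N;\R)$. This gives the formula for some real numbers $z_i$. The matrix $(-C_i\cdot C_j)$ is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries and a positive diagonal. Since every $\omega(C_j)$ is positive, so is every $z_i$.
\end{proof}

Blow down a maximal family of disjoint symplectic $(-1)$-spheres in $W$, and call the result $W_0$. By Wendl's theorem \cite{w}, the minimal filling $W_0$ is deformation equivalent to a Lefschetz fibration with fibre $P$ and essential vanishing cycles $c_1,\ldots,c_n$, where $\phi=D(c_1)\cdots D(c_n)$. We recall its homology from \cite[Section 2]{ggp}, with the blowups included. Let $\Lambda$ be the free abelian group with one basis element $e$ for each vanishing cycle $c_e$, and one for each sphere that was blown down. We call the latter elements \emph{trivial}. Define $\partial\colon\Lambda\to H_1(P)$ by $\partial e=[c_e]$, with $\partial e=0$ for trivial $e$. Then $H_2(W)=\ker\partial$, and on this subgroup
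\begin{equation}\label{eq: ggp}
\Big(\sum\mu_ee\Big)\cdot\Big(\sum\mu'_ee\Big)=-\sum\mu_e\mu'_e,\qquad c_1\Big(\sum\mu_ee\Big)=\sum\mu_e.
\end{equation}
Let $H(e)$ be the set of inner boundary components enclosed by $c_e$. It is nonempty for nontrivial $e$. Hence a class in $\ker\partial$ whose coefficients all have the same sign involves only trivial elements. The computation that begins the next proof is taken from \cite{ggp}.

\begin{Lem}\label{lem: minimal}
The filling $W$ is minimal. Every $C_i$ is a smooth rational curve, and its class is $e_i-\sum_{e\in E_i}e$, where $e_i\notin E_i$ and $H(e_i)$ is the disjoint union of the sets $H(e)$, $e\in E_i$.
\end{Lem}

\begin{proof}
Write $[C_i]=\sum\mu_ee$. By \eqref{eq: ggp}, the adjunction formula becomes
$$\sum_e\mu_e(\mu_e+1)=2-2p_a(C_i).$$
Some $\mu_e$ is positive. Otherwise $[C_i]$ would be a nonpositive combination of trivial elements, and $\omega(C_i)\leq0$. It follows that $p_a(C_i)=0$ and that $[C_i]=e_i-\sum_{e\in E_i}e$. The resolution is minimal, so $C_i^2\leq-2$ and $E_i\neq\emptyset$.

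Suppose that there are trivial elements, and let $f$ be one of least area. By Lemma~\ref{lem: area}, $C_i\cdot f<0$ for some $i$, which means that $f=e_i$. Then $\sum_{e\in E_i}\partial e=0$, so all the elements of $E_i$ are trivial. This gives $\omega(C_i)\leq0$, a contradiction. Thus $W=W_0$. The last assertion restates the equation $\partial[C_i]=0$.
\end{proof}

We call a basis element long or short according to its vanishing cycle. By Proposition~\ref{prop: triang}, the sets $H(e)$ of the short elements are the intervals $\{t+1,\ldots,j\}$ given by the triangles $V_\star V_tV_j$. We call them \emph{blocks}. They partition $\{2,\ldots,k\}$, and $\eps$ is constant on each of them.

\begin{Lem}\label{lem: chain}
Each connected component of $C$ is a chain of curves $C_1,\ldots,C_\rho$ with classes
$$[C_h]=f_h-f_{h-1}-\sum_{e\in S_h}e,$$
where $f_0,\ldots,f_\rho$ are distinct long elements and the $S_h$ are disjoint sets of short elements. Different connected components involve disjoint sets of basis elements.
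\end{Lem}

\begin{proof}
Suppose that the classes of two curves $C_i\neq C_j$ have a basis element in common. Since $C_i\cdot C_j\geq0$, some common element occurs with opposite signs, say $e_j\in E_i$. We claim that there is no other. The set $H(e)$ lies in $H(e_j)$ for $e\in E_j$, and it is disjoint from $H(e_j)$ for $e\in E_i\setminus\{e_j\}$. So $E_i\cap E_j=\emptyset$. If $e_i\in E_j$, then $H(e_i)=H(e_j)$, so that $E_i=\{e_j\}$ and $E_j=\{e_i\}$. Then $[C_i]+[C_j]=0$, which is impossible for area reasons. This proves the claim. Thus two curves are either disjoint and share no basis element, or meet once transversely and share exactly one, with opposite signs.

Distinct blocks are disjoint, so Lemma~\ref{lem: minimal} shows that $e_i$ is long and that $E_i$ contains exactly one long element. Consequently only long elements are shared, and each component of the dual graph of $C$ is a path or a cycle. The sum of the classes along a cycle would have no positive coefficient. It would therefore vanish, which is again impossible.
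\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Proposition~\ref{prop: stein} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear. Assume (1). Take the triangulation of Proposition~\ref{prop: triang}, declare all of its cells ordinary, and place a peg of weight $1$ at $V_i$ for each vanishing cycle of class $x_i$. This weighted dissection has total weight $\bb$ and is compatible with $\eps$. We modify it once for each $\XX_j$.

First we observe that there are two kinds of long classes. Those of the first kind are the classes $x_i$ for which $V_i$ is joined to $V_\star$ by an edge of the triangulation. Any other long class is either $x_i$ with $t<i<j$, or $x_{i'}-x_{t'}+x_{j'}$ with $t\leq i'<t'<j'\leq j$, for some triangle $V_\star V_tV_j$. In the basis $y_1,\ldots,y_k$, the coordinates of such a class are nonconstant on the block $\{t+1,\ldots,j\}$, equal to $1$ before it, and equal to $0$ after it. Hence, if the difference of two long classes is constant on every block, then the two classes are equal or both are of the first kind.

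Let $C_1,\ldots,C_\rho$ be the chain of $\XX_j$, with the notation of Lemma~\ref{lem: chain}. Put $a'_h=-C_h^2=2+|S_h|$, so that $\XX_j$ is the cyclic quotient singularity with continued fraction $[a'_1,\ldots,a'_\rho]$. The difference
\begin{equation}\label{eq: step}
\partial f_h-\partial f_{h-1}=\sum_{e\in S_h}\partial e
\end{equation}
is constant on every block, and it vanishes only if $S_h=\emptyset$. There are two cases.

\textbf{Case A:} Every $S_h$ is empty. Then the dual tuple of $\XX_j$ is $(\rho+1)$, and $\partial f_0=\cdots=\partial f_\rho$. The class of a triangle occurs only once, so $f_0,\ldots,f_\rho$ correspond to $\rho+1$ pegs at one vertex. We merge them into a single peg of weight $\rho+1$.

\textbf{Case B:} Some $S_h$ is nonempty. By the observation above, all the classes $\partial f_h$ are then of the first kind, say $\partial f_h=x_{w_h}$. By \eqref{eq: step}, the blocks of $S_h$ are exactly those between $w_{h-1}$ and $w_h$, and their sign is the sign of $w_h-w_{h-1}$. Since the sets $S_h$ are disjoint, the sequence $w_0,\ldots,w_\rho$ is monotone. So all blocks between $w_0$ and $w_\rho$ have the same sign. We merge the triangles of these blocks into a single cell, and we absorb the pegs $f_0,\ldots,f_\rho$ into its weights. If the new cell has $l+1$ vertices, the triangles contribute $\mathbf{u}_l$ to its weights, and the pegs $f_{h-1}$ and $f_h$ are $a'_h-2$ steps apart along it. By \eqref{eq: point}, its tuple of weights is the dual tuple of $\XX_j$, up to reversal. We declare this cell singular.

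By Lemma~\ref{lem: chain}, different singularities use different triangles and pegs. The modifications preserve the total weight and the compatibility with $\eps$. This proves (3).
\end{proof}

\section{Liouville cobordisms and deformations}\label{sec: deform}

Now suppose that $\xi_\eps=\xi_{can}$, and keep the notation $W=N\cup X$. Following Lisca \cite[Section 3]{l}, we close up $W$ with a concave neighbourhood of a chain of symplectic spheres with self-intersections $1,1-b_1,-b_2,\ldots,-b_k$. We then blow up the first node of this chain. The result is a closed symplectic manifold $(Z,\omega)$ containing a chain
$$G=F\cup S\cup D_1\cup\cdots\cup D_k$$
with self-intersections $0,-1,-b_1,\ldots,-b_k$. By Lemma~\ref{lem: chain}, $G\cup C$ is a configuration of embedded spheres with only positive nodes, and $X$ is the complement of a regular neighbourhood of it.

\begin{Lem}\label{lem: ruled}
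The smooth manifold $Z$ has a complex structure which makes it a blowup of a Hirzebruch surface, such that $G\cup C$ is a complex curve, $F$ is a fibre and $S$ is a section. Moreover, there is an $\omega$-tame almost complex structure $J$ for which $G\cup C$ and all the singular fibres are $J$-holomorphic.
\end{Lem}

\begin{proof}
Choose a tame $J$ for which $\Sigma=G\cup C$ is $J$-holomorphic. We may assume that $J$ is integrable near $\Sigma$. To arrange this, choose a chart at each node in which the two branches are the coordinate axes and $J$ is standard at the origin. After a $C^0$-small change, $J$ is standard near the nodes. Give the normal bundle of each component a holomorphic structure extending that of the charts. Transport it to $Z$ by a tubular neighbourhood map which agrees with the charts and is complex linear along the component. The resulting complex structure equals $J$ along $\Sigma$. So it is tame near $\Sigma$, and it extends to a tame structure on $Z$.

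Since $F$ is a symplectic sphere of square zero, every point of $Z$ lies on a connected $J$-holomorphic cycle in the class $[F]$, by \cite{m} and Gromov compactness. We call these cycles fibres. By positivity of intersections, an irreducible $J$-curve which has zero intersection number with $[F]$ lies in every fibre that it meets. In particular, fibres with different supports are disjoint. Each fibre meets $S$ once, transversely and at a smooth point. An irreducible fibre is therefore reduced, and it is an embedded sphere by the adjunction formula.

The class $[F]$ has genus zero and is nonnegative on all $J$-curves. For such a class, Li and Zhang \cite[Theorem 1.5]{lz} prove that every connected $J$-holomorphic representative is supported on a tree of embedded spheres. So if some reducible fibre is not contained in $\Sigma$, adding it to $\Sigma$ gives another nodal configuration, and we choose $J$ again. This process stops, because there are at most $b_2(Z)$ disjoint curves of negative square. We may thus assume that $J$ is integrable near every reducible fibre.

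The components of a reducible fibre have negative square, and $c_1$ is positive on one of them since $c_1(F)=2$. That component is an exceptional curve, and we contract it holomorphically. Repeating this, we arrive at a smooth rational curve of square zero, which has a neighbourhood biholomorphic to the product of $\mathbb{P}^1$ and a disk \cite[V.4]{bhpv}. The irreducible fibres form a smooth foliation by automatic transversality (see \cite[Chapter 2]{w2}). After the contractions we therefore have a smooth $S^2$-bundle over $S\cong\mathbb{P}^1$ with a section, which is holomorphically trivial over small disks around the special points.

The group of orientation-preserving diffeomorphisms of $S^2$ fixing a point retracts to $SO(2)$. So our bundle with its section is isomorphic to a Hirzebruch surface with a holomorphic section. Since the group is connected, the isomorphism can be chosen holomorphic over the disks. Undoing the contractions proves the lemma.
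\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: milnor}]
View $Z$ as a projective surface, by Lemma~\ref{lem: ruled}. We claim that every irreducible curve $E\not\subset C$ meets $G$. Otherwise $E$ misses $F$ and $S$, so it is a component of a singular fibre and is $J$-holomorphic. Its class comes from $H_2(W)$, and Lemma~\ref{lem: area} gives $\omega(E)=-\sum z_i\,C_i\cdot E\leq0$. This is a contradiction.

Contract the chains of $C$ and the negative definite chain $S\cup D_1\cup\cdots\cup D_k$. The resulting surface $\overline{U}$ has only cyclic quotient singularities. These are rational, so $\overline U$ is projective and $H^1(\overline U,\OO)=H^1(Z,\OO)=0$. Let $H\cong\mathbb{P}^1$ be the image of $F$, and let $o\in H$ be the image of the chain $S\cup D_1\cup\cdots\cup D_k$. We have
$$H^2=\frac{1}{[1,b_1,\ldots,b_k]}=\frac pq>0.$$
By the claim, $H$ meets every other curve. So $H$ is ample, by the Nakai-Moishezon criterion. The singularities of the affine surface $U=\overline U\setminus H$ are $\XX_1,\ldots,\XX_s$, because a cyclic quotient singularity is determined by its resolution graph.

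We now apply Pinkham's construction \cite{p2}. The graded ring
$$R=\bigoplus_{n\geq0}H^0(\overline U,\OO(nH))$$
is a finitely generated domain. Let $t\in R_1$ be the canonical section. Then $t\colon\operatorname{Spec}R\to\CC$ is flat and $\CC^*$-equivariant, and its fibre over every nonzero point is isomorphic to $U$.

To find the central fibre, note that near $o$ the pair $(\overline U,H)$ is a cyclic quotient of $\CC^2$ together with a coordinate axis. Hence the graded algebra $\bigoplus_n\OO(nH)/\OO((n-1)H)$ is $\bigoplus_n\OO_H(\lfloor n\Theta\rfloor)$, where $\Theta=H|_H$ is a $\Q$-divisor of degree $p/q$ which is integral away from $o$. These line bundles have nonnegative degree for $n\geq0$. So the exact sequences
$$0\to\OO((n-1)H)\to\OO(nH)\to\OO_H(\lfloor n\Theta\rfloor)\to0$$
show by induction that $H^1(\overline U,\OO(nH))=0$ for all $n\geq0$. Therefore
$$R/tR\cong\bigoplus_{n\geq0}H^0(\mathbb{P}^1,\OO(\lfloor n\Theta\rfloor)).$$
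This is the semigroup algebra of $\{(j,n)\in\Z^2\mid 0\leq j\leq np/q\}$. The assignment $(j,n)\mapsto z_1^{np-jq}z_2^{j}$ identifies it with the ring of invariants of $\Z/p$ acting on $\CC^2$ with weights $(1,q)$. So $t$ is a deformation of $\XX_{p,q}$.

It remains to identify the Milnor cobordism. As usual for a deformation with a good $\CC^*$-action, we may define the Milnor ball as $\{\nu\leq1\}$, where $\nu$ is a weighted homogeneous sum of even powers of the absolute values of homogeneous generators of $R$. The action identifies the part of a nearby fibre in this ball with $U\cap\{\nu\leq M\}$ for some large $M$. Near $H$, the function $1/\nu$ extends to a continuous semialgebraic function whose zero set is $H$. So $U\cap\{\nu\leq M\}$ is the complement of a regular neighbourhood of $H$ (see \cite{d} for the uniqueness of such neighbourhoods). Deleting small balls around the singular points leaves the complement of a regular neighbourhood of $G\cup C$ in $Z$, which is $X$.
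\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: lens}]
Theorem~\ref{thm: milnor} gives $(1)\Rightarrow(2)$. Conversely, a Milnor cobordism is a Liouville cobordism. Indeed, its outer boundary is the contact link by Gray stability, and the primitives $-d^c|z|^2$ and $-d^c|z-z_0|^2$, which are adapted to its two boundary components, differ by an exact form. So $(2)\Rightarrow(1)$ by Theorem~\ref{thm: main}.

Attaching an ordinary triangle to a side of a dissected polygon blows up its tuple of total weights, and pegs of weight $1$ increase the entries arbitrarily. If $q'\neq p'-1$, then $\bb'$ has length at least two, and $\XX_{p',q'}$ must come from a singular cell. If $q'=p'-1$, then $\bb'=(p')$, and it must come from a peg on a triangulation. Thus (3) restates condition (3) of Theorem~\ref{thm: main}.
\end{proof}

\section{Examples}\label{sec: examples}

The proof of Theorem~\ref{thm: main} gives a procedure for listing the links that admit a cobordism to a given lens space. Take a triangulation with pegs of weight $1$, which has total weight $\bb$ and is compatible with $\eps$. Then choose two or more pegs, either at one vertex, or at vertices joined to $V_\star$ between which $\eps$ is constant. Consecutive chosen pegs that are separated by $d$ blocks give a curve of self-intersection $-(d+2)$.

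\subsection{Example A}
Let $(p,q)=(19,7)$, so that $\frac pq=[3,4,2]$ and $\bb=(2,3,2,3)$. The relevant triangulations have weights $(1,2,2,1)$, $(1,3,1,2)$ and $(2,2,1,3)$. Their pegs sit at $(V_1,V_2,V_4,V_4)$, at $(V_1,V_3,V_4)$ and at $(V_2,V_3)$, respectively. The singularity links which admit a Stein cobordism to $(L(19,7),\xi_\eps)$ are the following:
\begin{itemize}
\item $L(2,1)$ and $L(3,1)$, for every $\eps$,
\item in addition $L(4,1)$ and $L(7,2)$, if $\eps_3=\eps_4$,
\item in addition $L(5,1)$, $L(9,2)$, $L(11,4)$ and $L(19,7)$, if $\eps$ is constant.
\end{itemize}

\subsection{Example B}
Let $(p,q)=(81,47)$, so that $\bb=(3,2,3,3,3)$. The weighted dissection in Figure~\ref{fig: hexagon} has one singular cell, with weights $(2,2,3,3)$. Since $[2,2,3,3]=\frac{18}{13}$, there is a Stein cobordism from $(L(18,5),\xi_{can})$ to $(L(81,47),\xi_{can})$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.7]
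\foreach \i in {0,...,5} \coordinate (v\i) at ({90+60*\i}:1);
\fill[gray!20] (v0)--(v1)--(v3)--(v4)--(v5)--cycle;
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--cycle;
\draw (v1)--(v3);
\node at (90:1.2) {$V_\star$};
\foreach \i in {1,...,5} \node at ({90+60*\i}:1.22) {$V_{\i}$};
\node at (142:.76) {$2$}; \node at (280:.76) {$2$};
\node at (330:.76) {$3$}; \node at (30:.76) {$3$};
\fill (v2) circle (.05);
\end{tikzpicture}
\caption{A weighted dissection of total weight $(3,2,3,3,3)$, with an ordinary triangle, a shaded singular cell, and a peg of weight $1$ at $V_2$.}\label{fig: hexagon}
\end{figure}

There is no Liouville cobordism from $(L(18,5),\xi_{can})$ to a virtually overtwisted contact structure on $L(81,47)$. To see this, note that the singular cell must contain four of the vertices $V_1,\ldots,V_5$. If it omits $V_5$, its weights are at most $(3,2,3,2)$, and if it omits $V_1$, they are at most $(1,3,3,3)$. Neither bound leaves room for $(2,2,3,3)$ or its reverse. So the cell contains both $V_1$ and $V_5$, and $\eps$ must be constant.

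\subsection{Example C}
Let $(p,q)=(4,3)$, so that $\bb=(4)$. There are no cells, and hence there is no Liouville cobordism from $(L(4,1),\xi_{can})$ to $(L(4,3),\xi_{can})$. On the other hand, $(L(4,3),\xi_{can})$ is given by Legendrian surgery on a chain of three unknots with $tb=-1$. Slide the first unknot over the third, as in \cite{dg}, along a band which crosses a sphere separating these two knots only once. This replaces it with a Legendrian unknot with $tb=-3$ and rotation number $0$. Surgery on this knot alone gives the virtually overtwisted contact structure on $L(4,1)$, and the other two handles form a Stein cobordism from it to $(L(4,3),\xi_{can})$. Thus the hypothesis on the negative end in Theorem~\ref{thm: main} cannot be dropped.

\end{document}
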